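\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\OFDR}{\mathrm{OFDR}}
\newcommand{\bPhi}{\bar\Phi}

\title{False Discovery Rate Control with Max-$T$ $p$-values\\ under Positive Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gene or a spatial region is often tested through its largest test statistic, with a $p$-value computed from the exact null distribution of the maximum. The Benjamini--Hochberg (BH) procedure is then applied to these max-$T$ $p$-values. Existing theory under positive dependence covers the Bonferroni and Simes combinations, but leaves the validity of this practice open. We settle the question for one-sided normal and $t$ statistics with nonnegative correlations across groups. BH can fail with two groups of three statistics, and its false discovery rate (FDR) can be arbitrarily close to one. For groups of size at most $N$, the FDR at level $\alpha$ is at most $\alpha(1+\log N)$, whatever the number of groups, and this factor is asymptotically sharp. The inflation disappears if the smallest $p$-value in each of the $m$ groups is instead multiplied by an effective number of tests calibrated at level $\alpha/m$. The resulting procedure controls the FDR in finite samples, uses only within-group correlations, and makes every discovery that BH makes with Bonferroni $p$-values.
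\end{abstract}

\section{Introduction}

\subsection{Motivating application for grouped hypotheses}

In many large-scale studies the unit of discovery is a group of hypotheses. Studies of expression quantitative trait loci look for genes associated with at least one nearby variant, and imaging studies look for regions containing at least one active location. The statistics within a group are usually strongly correlated, so a Bonferroni correction for the group size wastes power.

The standard remedy is to refer the largest statistic in each group to its null distribution \cite{WY93,CB07}. The analysis then has two steps; see \cite{Ongen16} for a widely used implementation.
\begin{description}
\item Step 1: For each of the $m$ groups, compute the $p$-value of the largest statistic, taking the within-group correlation into account.
\item Step 2: Apply the Benjamini--Hochberg (BH) procedure \cite{BH95} to these $m$ max-$T$ $p$-values.
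\end{description}
Different groups are dependent too, for example because they overlap. For individual one-sided normal tests, nonnegative correlation implies positive regression dependence (PRDS), under which BH controls the false discovery rate (FDR) \cite{BY01}. We ask whether this guarantee survives Step 1 and, if it does not, what correction is needed.

\subsection{Related work and our contribution}

Combining $p$-values need not preserve PRDS, so each combination requires its own analysis. Benjamini and Heller \cite{BH08} treated the Fisher and Stouffer combinations of independent tests. Ramdas et al.\ \cite{Ram19} proved validity for the Simes combination when all the individual $p$-values are PRDS. Bogomolov \cite{Bog23} gave general sufficient conditions, which cover the Bonferroni combination when the dependence is positive across groups and arbitrary within them. None of these combinations uses the within-group correlation matrix. For max-$T$ $p$-values from dependent groups, the best general guarantee that we know of is the bound $\alpha H_m$ for arbitrary dependence \cite{BY01}, where $H_m=\sum_{k=1}^m 1/k$. Conditional calibration \cite{FL22} can avoid the harmonic factor, but it changes the procedure and requires knowledge of the joint dependence.

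Effective numbers of tests are common in genetics \cite{DG08,Davis16}, where they serve as approximations to the max-$T$ correction. Negative results for BH and the Simes test are known under exchangeability \cite{FRS17}, under conditional independence \cite{CI26}, and for two-sided Gaussian tests \cite{Dob26}. Our counterexamples arise in the standard one-sided model, where the individual $p$-values do satisfy PRDS.

We obtain three main results. First, a suitably calibrated effective number of tests gives exact FDR control. Second, the inflation caused by max-$T$ $p$-values is at most $1+\log N$ for groups of size at most $N$. A finer bound can be computed from the within-group correlations. Third, the factor $\log N$ is asymptotically sharp, and without a restriction on group size the worst-case factor is exactly $H_m$. The proofs combine the leave-one-out analysis of BH \cite{BY01,BR08} with a known monotonicity property of Gaussian maxima \cite{Ylv65,CCK15}.

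Our upper bounds concern one-sided tests. They do not cover two-sided tests with arbitrary correlations. In that setting BH can fail even for $N=1$ \cite{Dob26}, and its validity under the global null remains open \cite{Zhang26}.

Section~\ref{sec:method} formulates the problem, develops the weighted procedure and gives a small counterexample. Section~\ref{sec:theory} states the main theorems. All proofs are in the Appendix.

\section{A Weighting Algorithm Based on the Effective Number of Tests}\label{sec:method}

Section~\ref{sec:setup} describes the model and the error rates. Section~\ref{sec:eff} defines the effective number of tests, and Section~\ref{sec:alg} uses it to weight the $p$-values. Section~\ref{sec:example} explains why exact max-$T$ $p$-values can lead to failure.

\subsection{Problem formulation and basic framework}\label{sec:setup}

Let $X\sim N(\mu,\Sigma)$, where $\Sigma$ is a possibly singular correlation matrix. The test statistics are $T_s=X_s/S$. Either $S=1$, or $\nu S^2\sim\chi^2_\nu$ independently of $X$ for an integer $\nu\ge1$. Let $\bar G$ be the survival function of $N(0,1)$ or $t_\nu$, respectively. The individual hypothesis $\mu_s\le0$ has $p$-value $U_s=\bar G(T_s)$.

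The indices are partitioned into groups $A_1,\ldots,A_m$ of sizes $N_i\le N$. Overlap is allowed by entering a statistic once for each group that contains it. Group $i\in[m]=\{1,\ldots,m\}$ is \emph{null} if $\mu_s\le0$ for all $s\in A_i$. Let $\mathcal H_0$ be the set of null groups, $m_0=|\mathcal H_0|$, and
\[
Q_i=\min_{s\in A_i}U_s .
\]
Throughout, the nominal level satisfies $0<\alpha\le1/2$, and logarithms are natural.

Call $g:[0,1]\to[0,\infty)$ a \emph{calibration} if it is continuous, concave and nondecreasing, with $g(0)=0$ and $g(u)\ge u$. For such a function, $u/g(u)$ is nondecreasing, and $g^{-1}(t)\in(0,t]$ is uniquely defined for $0<t<1$. Given calibrations $g_1,\ldots,g_m$, set $P_i=g_i(Q_i)$ and
\begin{equation}\label{eq:BH}
R=\max\Big\{k\in\{0,\ldots,m\}:\ \sum_{i=1}^m\II\{P_i\le k\alpha/m\}\ge k\Big\}.
\end{equation}
BH rejects the $R$ groups with $P_i\le R\alpha/m$. Its FDR is
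\[
\FDR=\EE\left[\frac{\sum_{i\in\mathcal H_0}\II\{P_i\le R\alpha/m\}}{\max(R,1)}\right].
\]

One may also report the individual hypotheses $s\in A_i$ with $g_i(U_s)\le R\alpha/m$. The \emph{overall FDR} \cite{BH08}, denoted by $\OFDR$, is the expected proportion of rejected groups in which some true individual null is reported. Every rejected group contains a reported hypothesis, so $\FDR\le\OFDR$.

\subsection{Max-$T$ $p$-values and the effective number of tests}\label{sec:eff}

Define
\[
F_i(u)=\PP_{\mu=0}(Q_i\le u).
\]
This function depends on $\Sigma$ only through the correlations within $A_i$. The \emph{max-$T$ $p$-value} of group $i$ is $F_i(Q_i)$, and it is exactly uniform when all the means in the group are zero. The \emph{effective number of tests at level $t$} is
\begin{equation}\label{eq:neff}
n_i(t)=\frac{t}{F_i^{-1}(t)},\qquad 0<t<1 .
\end{equation}
Thus a Bonferroni correction for $n_i(t)$ tests is exact at level $t$. The next proposition shows that these quantities are well defined.

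\begin{proposition}\label{prop:concave}
For every $\Sigma$, the function $F_i$ is a calibration. The function $n_i$ is nonincreasing and takes values in $[1,N_i]$.
\end{proposition}

For normal statistics, this restates the known fact that the density of the maximum, divided by the standard normal density, is nondecreasing \cite{Ylv65,CCK15}. Correlated tests behave more like separate tests as the level decreases. Over the range of thresholds used by BH, we measure this change by
\begin{equation}\label{eq:drift}
\Delta_i=\frac{n_i(\alpha/m)}{n_i(\alpha)}\in[1,N_i].
\end{equation}

\subsection{The weighted procedure}\label{sec:alg}

Algorithm~\ref{alg} evaluates the effective number of tests once, at the smallest BH threshold. It then uses the linear calibration $g_i(u)=n_i(\alpha/m)\,u$.

\begin{algorithm}[ht]
\caption{BH with effective-number weights}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Level $\alpha$; $p$-values $U_s$; within-group correlation matrices; $\nu$ for $t$ statistics.
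\STATE \textbf{For} $i\in[m]$ \textbf{do}:
\STATE \qquad Compute the weight $w_i=1/n_i(\alpha/m)$ from \eqref{eq:neff}, and set $P_i=Q_i/w_i$.
\STATE Compute $R$ by \eqref{eq:BH}.
\STATE \textbf{Output:} The groups with $P_i\le R\alpha/m$ and, within them, the hypotheses with $U_s/w_i\le R\alpha/m$.
\end{algorithmic}
\end{algorithm}

\subsection{Weighted $p$-values vs max-$T$ $p$-values}\label{sec:example}

Exact uniformity might seem to make max-$T$ $p$-values preferable. However, the statistics responsible for a small $p$-value can change with the level. Widely shared statistics may account for most of the moderately small $p$-values, while unshared statistics account for the very small ones. The two kinds then give BH separate opportunities to reject.

\begin{example}\label{ex}
Take $m=2$, $S=1$ and $\mu=0$. The two groups contain $(Y,V_1,V_1')$ and $(Y,V_2,V_2')$. The variable $Y$ and the two pairs $(V_j,V_j')$ are mutually independent, and each pair has correlation $0.8$.
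\end{example}

\begin{proposition}\label{prop:example}
In Example~\ref{ex}, BH with max-$T$ $p$-values has $\FDR>\alpha$ for every $0<\alpha\le0.05$.
\end{proposition}

\section{Theoretical Analysis}\label{sec:theory}

Section~\ref{sec:valid} establishes the validity of Algorithm~\ref{alg}. Section~\ref{sec:maxT} gives matching upper and lower bounds for max-$T$ $p$-values. Section~\ref{sec:power} studies power and the choice of calibration level.

\subsection{Finite-sample validity of the weighted procedure}\label{sec:valid}

We need one condition on the dependence.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} If $\mu_s\le0$ and the indices $r$ and $s$ belong to different groups, then $\Sigma_{rs}\ge0$.
\end{enumerate}
Correlations within a group may have either sign. Correlations across groups may be arbitrarily strong, and their values need not be known.

\begin{theorem}\label{thm:valid}
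Under \ref{A1}, Algorithm~\ref{alg} satisfies
\[
\FDR\le\frac{m_0}{m}\,\alpha\qquad\text{and}\qquad\OFDR\le\alpha .
\]
\end{theorem}

The theorem replaces the group size in the Bonferroni combination by $n_i(\alpha/m)$, at no cost in the error guarantee. This number can be as small as one, however large the group is.

\subsection{The FDR of BH with max-$T$ $p$-values}\label{sec:maxT}

The next theorem bounds the inflation by the change in the effective number of tests.

\begin{theorem}\label{thm:upper}
Under \ref{A1}, BH with max-$T$ $p$-values satisfies
\[
\FDR\le\frac{\alpha}{m}\sum_{i\in\mathcal H_0}(1+\log\Delta_i)\le\frac{m_0}{m}\,\alpha\,(1+\log N),
\]
and $\OFDR\le\alpha(1+\log N)$.
\end{theorem}

In particular, running BH at level $\alpha/(1+\log N)$ is valid for any number of groups. When $N=1$, we recover the classical bound in \cite{BY01}. We next show how much inflation can occur.

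\begin{theorem}\label{thm:lower}
Consider BH with max-$T$ $p$-values in models with $S=1$, $\mu=0$ and all correlations nonnegative. Fix $\alpha$.
\begin{enumerate}[(a)]
\item For $N\ge3$, the supremum of the FDR over models with groups of size $N$ is at least
\[
1-\exp\{-\alpha(\log N-2\log\log N-1.2)\}.
\]
\item For $m\ge1$, the supremum of the FDR over models with $m$ groups is at least $1-\exp(-\alpha H_m)$.
\end{enumerate}
\end{theorem}

Either part shows that the FDR can approach one at any fixed level. To describe the necessary corrections, let $C_{\rm size}(N)$ be the supremum of $\FDR/\alpha$ for BH with max-$T$ $p$-values, over all levels and all models satisfying \ref{A1} with groups of size at most $N$. Define $C_{\rm groups}(m)$ in the same way, with $m$ groups of unrestricted size.

\begin{corollary}\label{cor}
For $N\ge3$ and $m\ge1$,
\[
\log N-2\log\log N-1.2\ \le\ C_{\rm size}(N)\ \le\ 1+\log N,
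\qquad C_{\rm groups}(m)=H_m .
\]
Hence $C_{\rm size}(N)/\log N\to1$. The supremum of $\FDR/\alpha$ over all levels and all positively associated vectors of $m$ uniform null $p$-values also equals $H_m$.
\end{corollary}

Positive association therefore gives the same worst-case correction factor as arbitrary dependence.

\begin{remark}
The constructions in Theorem~\ref{thm:lower} use very large $m$ in part (a) and very large $N$ in part (b). We do not determine the worst case when both are restricted. For a particular study, the first bound in Theorem~\ref{thm:upper} can be much smaller than either worst-case bound.
\end{remark}

\subsection{Power analysis}\label{sec:power}

The last theorem compares Algorithm~\ref{alg} with other procedures and shows that its weights leave little room for improvement.

\begin{theorem}\label{thm:power}
\begin{enumerate}[(a)]
\item Algorithm~\ref{alg} rejects every group rejected by BH at level $\alpha$ with the Bonferroni $p$-values $N_iQ_i$. It also rejects every group rejected by BH at level $\alpha/\max_i\Delta_i$ with max-$T$ $p$-values.
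\item Suppose that $S=1$, $\mu=0$, and the groups are independent with a common function $F_i=F$. If BH applied to $Q_i/w$, with $0<w\le1$, has FDR at most $\alpha$, then
\[
F(w\alpha/m)\le-\log(1-\alpha)/m .
\]
\item If $n_i(\alpha/m)$ is replaced by $n_i(\alpha)$ in Algorithm~\ref{alg}, the supremum of the FDR over independent groups of size $N$ is at least $1-e^{-\alpha N}$.
\end{enumerate}
\end{theorem}

The weights in Algorithm~\ref{alg} satisfy $F_i(w_i\alpha/m)=\alpha/m$. By part (b), at $\alpha=0.05$ no valid common weight can increase this probability by more than $2.6\%$. Part (c) shows that calibrating at the nominal level can fail badly, even under independence.

\appendix
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}
\setcounter{equation}{0}

\section{Technical Lemmas}

Write $Z=X-\mu$, $T_s^0=Z_s/S$ and $U_s^0=\bar G(T_s^0)$. Each $U_s^0$ is uniform, and $U_s^0\le U_s$ when $\mu_s\le0$. For a nonempty index set $B$, let
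\[
Q_B^0=\min_{s\in B}U_s^0,\qquad F_B(u)=\PP(Q_B^0\le u).
\]
Then $F_i=F_{A_i}$, and $F_B\le F_i$ for $B\subset A_i$. We write $a\wedge b=\min(a,b)$, and use $\phi$, $\Phi$ and $\bPhi$ for the standard normal density, distribution function and survival function.

\subsection{A leave-one-out representation}

\begin{lemma}\label{lem:line}
For each $s$, there is a random vector $W_s$, independent of $U_s^0$, such that $T$ and $T^0$ are functions of $(U_s^0,W_s)$. With $W_s$ fixed and $u=U_s^0$ decreasing, the following hold.
\begin{enumerate}[(a)]
\item For every $r$, each of the inequalities $T_s^0>T_r^0$ and $T_s^0\ge T_r^0$, once true, remains true.
\item If $\Sigma_{rs}\ge0$ and $c\ge0$, the inequality $T_r\ge c$, once true at some $u\le1/2$, remains true.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=T_s^0$ and $E_r=Z_r-\Sigma_{rs}Z_s$. The vector $E$ is independent of $(Z_s,S)$. For normal statistics, set $D=1$ and $\kappa(x)=1$. For $t$ statistics, set
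\[
D=(Z_s^2+\nu S^2)^{1/2},\qquad \kappa(x)=(\nu+x^2)^{1/2}.
\]
In the latter case, $D$ is the length of a standard normal vector in $\mathbb R^{\nu+1}$, and $x$ is a function of its direction. Hence, in both cases, $W_s=(E,D)$ is independent of $x$, and $1/S=\kappa(x)/D$. It follows that
\[
T_s^0-T_r^0=\kappa(x)\Big\{(1-\Sigma_{rs})\frac{x}{\kappa(x)}-\frac{E_r}{D}\Big\},
\qquad
T_r=\kappa(x)\Big\{\Sigma_{rs}\frac{x}{\kappa(x)}+\frac{\mu_r+E_r}{D}\Big\}.
\]
As $u$ decreases, both $x$ and $x/\kappa(x)$ increase. The first expression in braces is therefore nondecreasing, which proves (a).

For (b), we have $x\ge0$, where $\kappa$ is positive and nondecreasing. If $T_r\ge c\ge0$, the second expression in braces is nonnegative, and it is also nondecreasing in $x$. Thus $T_r$ cannot decrease as $x$ increases further.
\end{proof}

Fix $B$, and let $J$ be the smallest index in $B$ that maximizes $T_s^0$. By Lemma~\ref{lem:line}(a), for fixed $W_s$ the set of $u\in(0,1)$ on which $J=s$ is empty or is an interval with left endpoint zero. Let $a_s=a_s(W_s)\in[0,1]$ be its length. Conditioning on $W_s$ in the $s$th summand gives
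\begin{equation}\label{eq:rep}
F_B(u)=\sum_{s\in B}\PP(J=s,\ U_s^0\le u)=\sum_{s\in B}\EE(u\wedge a_s).
\end{equation}
The right derivative of $F_B$ is therefore
\begin{equation}\label{eq:deriv}
F_B'(u)=\sum_{s\in B}\PP(a_s>u).
\end{equation}

\subsection{The contribution of one group}

Consider BH with any calibrations $g_1,\ldots,g_m$. Define the threshold obtained after replacing $P_i$ by zero:
\[
\tau_i=\frac{\alpha}{m}\max\Big\{k\in[m]:\ 1+\sum_{j\ne i}\II\{P_j\le k\alpha/m\}\ge k\Big\}\in[\alpha/m,\alpha].
\]
If group $i$ is rejected, this replacement does not change the counts in \eqref{eq:BH} for $k\ge R$. Hence $\tau_i=R\alpha/m$ on that event.

Let $B_i=\{s\in A_i:\mu_s\le0\}$, and put
\[
c_i=\EE\left[\frac{\II\{g_i(Q_{B_i}^0)\le\tau_i\}}{\tau_i}\right],
\]
with $c_i=0$ if $B_i$ is empty. If a true null in $A_i$ is reported, then group $i$ is rejected and $g_i(Q_{B_i}^0)\le R\alpha/m=\tau_i$. Consequently,
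\begin{equation}\label{eq:decomp}
\FDR\le\frac{\alpha}{m}\sum_{i\in\mathcal H_0}c_i,
\qquad
\OFDR\le\frac{\alpha}{m}\sum_{i=1}^m c_i .
\end{equation}

\begin{lemma}\label{lem:key}
Assume \ref{A1}. Suppose that $B=B_i$ is nonempty, and let $a_s$ be as in \eqref{eq:rep}. For any calibration $g$, define
\[
v=g^{-1}(\alpha),\qquad \psi(u)=\frac{u}{\max\{g(u),\alpha/m\}} .
\]
Then $\psi$ is nondecreasing, and
\[
\EE\left[\frac{\II\{g(Q_B^0)\le\tau_i\}}{\tau_i}\right]\le\sum_{s\in B}\EE\,\psi(a_s\wedge v).
\]
\end{lemma}

\begin{proof}
For $u>0$, the function $\psi(u)$ is the minimum of the nondecreasing functions $u/g(u)$ and $mu/\alpha$. Also $\psi(0)=0$. This proves the first assertion.

Fix $s\in B$ and condition on $W_s$. Then $u=U_s^0$ is uniform, and $\tau_i$ is a function $\tau(u)$. For $j\ne i$ and $k\in[m]$,
\[
P_j\le k\alpha/m
\quad\Longleftrightarrow\quad
\max_{r\in A_j}T_r\ge\bar G^{-1}\{g_j^{-1}(k\alpha/m)\}.
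\]
The cutoff on the right is nonnegative, since $g_j^{-1}(k\alpha/m)\le\alpha\le1/2$. By \ref{A1} and Lemma~\ref{lem:line}(b), the indicator of this event is nonincreasing in $u\in(0,1/2]$. Thus $\tau(u)$ is nonincreasing on that interval.

Let $I$ be the set of $u\in(0,1)$ for which $J=s$ and $g(u)\le\tau(u)$. Since $\tau(u)\le\alpha$, we have $I\subset(0,a_s\wedge v]\subset(0,1/2]$. For each $u'\in I$,
\[
\int_{I\cap(0,u']}\frac{du}{\tau(u)}
\le\frac{u'}{\tau(u')}
\le\frac{u'}{\max\{g(u'),\alpha/m\}}
\le\psi(a_s\wedge v).
\]
Letting $u'$ approach $\sup I$ through $I$, we obtain $\int_I du/\tau(u)\le\psi(a_s\wedge v)$. This also holds if $I$ is empty. Since $Q_B^0=U_s^0$ on $\{J=s\}$, taking expectations gives
\[
\EE\left[\frac{\II\{J=s,\ g(Q_B^0)\le\tau_i\}}{\tau_i}\right]\le\EE\,\psi(a_s\wedge v).
\]
Summing over $s\in B$ completes the proof.
\end{proof}

\subsection{Models with shared blocks}

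An \emph{$(n,\rho)$-block} consists of the variables $\sqrt\rho\,Y+\sqrt{1-\rho}\,\xi_j$, $j\in[n]$, where $Y,\xi_1,\ldots,\xi_n$ are independent standard normal and $0\le\rho<1$. Denote its maximum by $C_{n,\rho}$.

\begin{lemma}\label{lem:block}
\begin{enumerate}[(a)]
\item For fixed $n$ and $\rho$, $\PP(C_{n,\rho}>z)/\bPhi(z)\to n$ as $z\to\infty$.
\item For fixed $n$ and $\bar z$, $\sup_{z\le\bar z}\PP(C_{n,\rho}>z)/\bPhi(z)\to1$ as $\rho\to1$.
\item For fixed $\sigma\in(0,1)$ and $d\in\mathbb R$, there are integers $n(b)$ such that $C_{n(b),\sigma^2}-b$ converges in distribution to $N(d,\sigma^2)$ as $b\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If two members of a block exceed $z$, their sum exceeds $2z$. This event has probability $\bPhi\{z\sqrt{2/(1+\rho)}\}=o\{\bPhi(z)\}$, so (a) follows from the first two Bonferroni inequalities.

As $\rho\to1$, the distribution function of $C_{n,\rho}$ converges to $\Phi$. The convergence is uniform because $\Phi$ is continuous. Since $\bPhi(z)\ge\bPhi(\bar z)>0$ for $z\le\bar z$, this proves (b).

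For (c), take $n(b)=\lceil\exp\{(b+d)^2/(2-2\sigma^2)\}\rceil$, and use the fact that $\max_{j\le n}\xi_j-\sqrt{2\log n}\to0$ in probability.
\end{proof}

Our counterexamples use the common-shock idea of \cite{MO67}. Take finitely many independent blocks, indexed by $\beta$, with maxima $C_\beta$. Assign block $\beta$ to every group in a nonempty set $K_\beta\subset[m]$, and let $M_i$ be the largest statistic in group $i$. All means are zero and all correlations are nonnegative.

\begin{lemma}\label{lem:shared}
Suppose that $\PP(M_i>z_\beta)\le|K_\beta|\alpha/m$ for every $\beta$ and every $i\in K_\beta$. Then BH with max-$T$ $p$-values satisfies
\[
\FDR\ge1-\exp\Big\{-\sum_\beta\PP(C_\beta>z_\beta)\Big\}.
\]
\end{lemma}

\begin{proof}
If $C_\beta>z_\beta$, all $|K_\beta|$ groups containing that block have $p$-values at most $|K_\beta|\alpha/m$. Hence $R\ge1$. These events are independent, so
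\[
\PP(R=0)\le\prod_\beta\{1-\PP(C_\beta>z_\beta)\}\le\exp\Big\{-\sum_\beta\PP(C_\beta>z_\beta)\Big\}.
\]
All groups are null, and therefore $\FDR=\PP(R\ge1)$.
\end{proof}

\section{Proof of Main Results}

\subsection{Proof of Proposition \ref{prop:concave}}

\begin{proof}
By \eqref{eq:rep}, $F_i$ is continuous, concave and nondecreasing, and $F_i(0)=0$. Each $U_s^0$ is uniform, so $u\le F_i(u)\le N_iu$. Thus $F_i$ is a calibration, and $F_i(u)/u$ is nonincreasing with values in $[1,N_i]$. Substituting $u=F_i^{-1}(t)$ gives the assertions about $n_i$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:example}}

\begin{proof}
\textbf{Step 1: An exact expression for the FDR.}
Let $H(z)=\PP\{\max(V_1,V_1')>z\}$, and let $M_1,M_2$ be the two group maxima. Define $a<b$ by $\PP(M_1>a)=\alpha$ and $\PP(M_1>b)=\alpha/2$. BH makes no rejection exactly when both maxima are below $b$ and at least one is below $a$. Since $\Phi(a)\{1-H(a)\}=1-\alpha$, this event has probability
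\[
2(1-\alpha)\{1-H(b)\}-(1-\alpha)\{1-H(a)\}.
\]
It follows that
\begin{equation}\label{eq:exFDR}
\FDR=\alpha+(1-\alpha)\{2H(b)-H(a)\}.
\end{equation}

The maximum of two standard normals with correlation $0.8$ has density $2\phi(x)\Phi(x/3)$. Hence, for a standard normal variable $\xi$,
\[
h(z):=\frac{H(z)}{\bPhi(z)}=\EE\{2\Phi(\xi/3)\mid\xi>z\}.
\]
In particular, $h(2)\ge2\Phi(2/3)>1.49$, and
\[
\PP(M_1>2)=\bPhi(2)\{1+h(2)\Phi(2)\}>0.0227\,(1+1.49\times0.977)>0.05 .
\]
Thus $a>2$. By \eqref{eq:exFDR}, it suffices to show that
\[
\frac{\PP(M_1>z)}{H(z)}=1+\frac1{h(z)}-\bPhi(z)
\]
is strictly decreasing for $z\ge2$. This follows if $h'(z)/\phi(z)>h(z)^2$ on that range.

\textbf{Step 2: A lower bound on $h'$.}
Let $\lambda=\lambda(z)=\phi(z)/\bPhi(z)$. We use the standard bounds $z<\lambda(z)<z+1/z$ for $z>0$, together with $0<\lambda'<1$ \cite{Sam53}. The latter gives $\bPhi(z+y)/\bPhi(z)\ge e^{-\lambda y-y^2/2}$ for $y\ge0$. Differentiation and integration by parts yield
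\begin{align*}
h'(z)&=\lambda\{h(z)-2\Phi(z/3)\}
=\frac23\,\lambda\int_0^\infty\phi\Big(\frac{z+y}{3}\Big)\frac{\bPhi(z+y)}{\bPhi(z)}\,dy\\
&\ge\frac23\,\phi(z/3)\int_0^\infty\lambda e^{-\lambda y}e^{-zy/9-5y^2/9}\,dy
\ge\frac23\,\phi(z/3)\exp\Big(-\frac{z}{9\lambda}-\frac{10}{9\lambda^2}\Big).
\end{align*}
The last step is Jensen's inequality for the exponential distribution with rate $\lambda$. For $z\ge2$, we have $\lambda\ge\lambda(2)>2.3$, so the last exponent exceeds $-1/3$. Therefore
\begin{equation}\label{eq:hprime}
\frac{h'(z)}{\phi(z)}\ge\frac23\exp\Big(\frac{4z^2}{9}-\frac13\Big).
\end{equation}

\textbf{Step 3: Comparison with $h^2$.}
For $z\ge2.2$, the right side of \eqref{eq:hprime} exceeds $4$, while $h(z)^2\le4$. For $2\le z\le2.2$, it exceeds $2.8$. On this interval, $\EE(\xi\mid\xi>z)=\lambda<2.7$. The concavity of $\Phi$ on $[0,\infty)$ then gives $h(z)\le2\Phi(0.9)<1.64$, so $h(z)^2<2.7$. The required inequality holds in both cases.
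\end{proof}

\subsection{Proof of Theorem \ref{thm:valid}}

\begin{proof}
Fix $i$ with $B=B_i$ nonempty, and let $u_0=F_i^{-1}(\alpha/m)$. Algorithm~\ref{alg} uses $g_i(u)=\alpha u/(mu_0)$, which is a calibration by Proposition~\ref{prop:concave}. For this choice, the function in Lemma~\ref{lem:key} is
\[
\psi(u)=\frac m\alpha\,(u\wedge u_0).
\]
That lemma and \eqref{eq:rep} give
\[
c_i\le\frac m\alpha\sum_{s\in B}\EE(a_s\wedge u_0)=\frac m\alpha F_B(u_0)\le\frac m\alpha F_i(u_0)=1 .
\]
Both conclusions follow from \eqref{eq:decomp}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{proof}
Fix $i$ with $B=B_i$ nonempty, and write $F=F_B$. The proof of Proposition~\ref{prop:concave} shows that $F$ is a calibration and that $1\le F(u)/u\le N$. Since $g_i=F_i\ge F$, we may bound $c_i$ by applying Lemma~\ref{lem:key} with $g=F$.

Put $u_0=F^{-1}(\alpha/m)$ and $v=F^{-1}(\alpha)$. The function $\psi$ is Lipschitz and nondecreasing. It equals $mu/\alpha$ on $[0,u_0]$ and $u/F(u)$ on $[u_0,v]$. By Fubini's theorem and \eqref{eq:deriv},
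\[
c_i\le\sum_{s\in B}\EE\,\psi(a_s\wedge v)
=\int_0^v\psi'(u)F'(u)\,du
=1+\int_{u_0}^v\psi'(u)F'(u)\,du .
\]
On $[u_0,v]$, concavity gives $F'(u)\le F(u)/u=1/\psi(u)$. Hence
\[
c_i\le1+\log\frac{\psi(v)}{\psi(u_0)}=1+\log\frac{F(u_0)/u_0}{F(v)/v}\le1+\log N .
\]
If $i\in\mathcal H_0$, then $F=F_i$, and the ratio inside the logarithm is $\Delta_i$. The theorem follows from \eqref{eq:decomp}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}[Proof of part (a)]
Each group will contain $L$ blocks. At the $k$th of a decreasing sequence of levels, the first $k$ blocks count as their full number of tests, while each remaining block counts as about one test.

\textbf{Step 1: Block sizes.}
Let $L=\lceil(\log N)^2\rceil\le N$ and $q=(N/L)^{1/L}\ge1$. Define
\[
D_k=\lceil Lq^k\rceil\quad(0\le k\le L),\qquad d_k=D_k-D_{k-1}+1\quad(1\le k\le L).
\]
Then $d_k\ge1$, $D_0=L$, $D_L=N$, and
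\begin{equation}\label{eq:Dk}
D_k=d_1+\cdots+d_k+L-k .
\end{equation}
In particular, $\sum_kd_k=N$. Moreover, $d_k/D_k=1-(D_{k-1}-1)/D_k\ge1-1/q$. Put $\ell=\log(N/L)$. Since $0\le\ell\le\log N$ and $(\log N)^2\le L\le2(\log N)^2$,
\begin{equation}\label{eq:sum}
\sum_{k=1}^L\frac{d_k}{D_k}\ge L(1-e^{-\ell/L})\ge\ell-\frac{\ell^2}{2L}\ge\log N-2\log\log N-1.2 .
\end{equation}

\textbf{Step 2: Correlations and sharing.}
Fix $\varepsilon\in(0,1)$. We choose $\rho_1,m_1,\rho_2,m_2,\ldots,\rho_L,m_L$ in this order, writing $C_k=C_{d_k,\rho_k}$. By Lemma~\ref{lem:block}(b), choose $\rho_k<1$ such that
\begin{equation}\label{eq:later}
\PP(C_k>z)\le(1+\varepsilon)\bPhi(z)
\quad\text{whenever }\bPhi(z)\ge\frac{\alpha}{Nm_l}\text{ for some }l<k .
\end{equation}
By Lemma~\ref{lem:block}(a), then choose a positive integer $m_k$ such that
\begin{equation}\label{eq:own}
\PP(C_k>z)\ge(1-\varepsilon)d_k\bPhi(z)
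\quad\text{whenever }\bPhi(z)\le\frac{\alpha}{m_k}.
\end{equation}

Take mutually independent blocks indexed by $(k,j)$, with $k\in[L]$ and $j\in[m_k]$, where block $(k,j)$ is a $(d_k,\rho_k)$-block. There are $m=m_1\cdots m_L$ groups, indexed by $(j_1,\ldots,j_L)$. This group contains the blocks $(1,j_1),\ldots,(L,j_L)$. Each group has size $N$, and block $(k,j)$ belongs to $m/m_k$ groups.

\textbf{Step 3: The rejection probability.}
All group maxima have the same continuous distribution. Choose $z_k$ with $\PP(M_1>z_k)=\alpha/m_k$, where $M_1$ is any one of them. Then
\[
\frac{\alpha}{Nm_k}\le\bPhi(z_k)\le\frac{\alpha}{m_k}.
\]
For $l\le k$, use $\PP(C_l>z_k)\le d_l\bPhi(z_k)$. For $l>k$, use \eqref{eq:later}. The union bound and \eqref{eq:Dk} give
\[
\frac{\alpha}{m_k}\le(1+\varepsilon)D_k\bPhi(z_k).
\]
Combining this with \eqref{eq:own}, we obtain
\[
m_k\,\PP(C_k>z_k)\ge\alpha\,\frac{1-\varepsilon}{1+\varepsilon}\,\frac{d_k}{D_k}.
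\]
Apply Lemma~\ref{lem:shared} with cutoff $z_k$ for every block $(k,j)$. The result follows from \eqref{eq:sum} on letting $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of part (b)]
We reproduce with Gaussian maxima the allocation across ranks that underlies the harmonic bound in \cite{Hom83}. Fix $\varepsilon,\eta\in(0,1)$. For $k\in[m]$, define
\[
\pi_k=\frac{(1-\varepsilon)\alpha}{m\binom{m-1}{k-1}},\qquad
y_k=\bPhi^{-1}(\pi_k),\qquad
z_k=b+\eta^{2k+1}.
\]
For each nonempty $K\subset[m]$, take an independent block assigned to the groups in $K$. By Lemma~\ref{lem:block}(c), we can choose the blocks with $|K|=l$ to have a common distribution, with maximum $C_l$, such that
\[
C_l-b\ \longrightarrow\ \eta^{2l}(Y-y_l)
\]
in distribution as $b\to\infty$, where $Y$ is standard normal. Consequently,
\[
\lim_{\eta\to0}\lim_{b\to\infty}\PP(C_l>z_k)
=\lim_{\eta\to0}\bPhi\big(y_l+\eta^{2(k-l)+1}\big)
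=\pi_l\,\II\{l\le k\}.
\]
Each group contains $\binom{m-1}{l-1}$ blocks with $|K|=l$. The union bound for $\PP(M_i>z_k)$ therefore has iterated limit $(1-\varepsilon)k\alpha/m$.

Choose $\eta$ small and then $b$ large. For all $i$ and $k$, we then have
\[
\PP(M_i>z_k)\le k\alpha/m,\qquad \PP(C_k>z_k)\ge(1-\varepsilon)\pi_k .
\]
Since $\binom mk\pi_k=(1-\varepsilon)\alpha/k$, Lemma~\ref{lem:shared} gives
\[
\FDR\ge1-\exp\{-(1-\varepsilon)^2\alpha H_m\}.
\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}
Divide the bounds in Theorem~\ref{thm:lower} by $\alpha$ and let $\alpha\to0$. This gives both lower bounds. The upper bound on $C_{\rm size}(N)$ is Theorem~\ref{thm:upper}.

By Theorem 1.3 of \cite{BY01}, BH at level $\alpha$ has FDR at most $\alpha H_m m_0/m$ under arbitrary dependence, provided that each null $p$-value satisfies $\PP(P_i\le t)\le t$. For a null group, $F_i(Q_i)\ge F_i(Q_{A_i}^0)$, and the latter variable is uniform. Hence $C_{\rm groups}(m)\le H_m$, and the same upper bound applies to associated $p$-values.

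Finally, the $p$-values in the proof of Theorem~\ref{thm:lower}(b) are uniform and are nonincreasing functions of independent normal variables. Such functions are positively associated \cite{EPW67}, which proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:power}}

\begin{proof}
(a) If $k$ groups have $P_i\le k\alpha/m$, BH rejects all of them. The first comparison follows from $n_i(\alpha/m)\le N_i$. For the second, suppose that $t=F_i(Q_i)\le\alpha$. By Proposition~\ref{prop:concave},
\[
n_i(\alpha/m)\,Q_i=\frac{n_i(\alpha/m)}{n_i(t)}\,t\le\Delta_i\,t .
\]
Thus, if BH at level $\alpha/\max_i\Delta_i$ rejects $k$ max-$T$ $p$-values, the corresponding weighted $p$-values are at most $k\alpha/m$.

(b) Put $p=F(w\alpha/m)$. BH rejects if any $Q_i\le w\alpha/m$, so
\[
\alpha\ge1-(1-p)^m\ge1-e^{-mp}.
\]
Rearranging gives the claim.

(c) Let the groups be independent $(N,\rho)$-blocks, with common functions $F$ and $n(\cdot)$. Fix $\varepsilon>0$. Since $F^{-1}(\alpha)\ge\alpha/N$, Lemma~\ref{lem:block}(b) allows us to choose $\rho<1$ with $n(\alpha)\le1+\varepsilon$. The modified procedure then rejects if any $Q_i\le u_m:=\alpha/\{m(1+\varepsilon)\}$. Its FDR is therefore at least $1-\exp\{-mF(u_m)\}$. By Lemma~\ref{lem:block}(a), $mF(u_m)\to\alpha N/(1+\varepsilon)$ as $m\to\infty$. Letting $\varepsilon\to0$ proves the result.
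\end{proof}

\end{document}
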